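\documentclass[envcountsame]{llncs}

\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\val}{\mathsf{val}}
\newcommand{\canon}{\mathsf{canon}}
\newcommand{\bcanon}{\mathsf{bcanon}}
\newcommand{\code}{\mathsf{code}}
\newcommand{\sort}{\mathsf{sort}}
\newcommand{\plug}{\mathsf{plug}}
\newcommand{\rev}{\mathsf{rev}}
\newcommand{\flip}{\mathsf{flip}}
\newcommand{\ur}{\mathsf{ur}}
\newcommand{\Ptime}{\textsc{ptime}}

\begin{document}
\pagestyle{plain}
\title{A Short Proof of Compressed Tree Canonization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Lohrey, Maneth and Peternek proved that isomorphism of unordered trees, rooted or
unrooted, is \Ptime-complete when the trees are given by straight-line linear
context-free tree (SLT) grammars. We give a short proof of their theorem.
A rooted tree is canonized by a three-line recursion, which expands a nonterminal
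only if it is larger than its argument. An unrooted tree is canonized by moving the
root twice to the rightmost leaf of the canon. On the grammar, such a move just reverses
products, and no center node has to be located. The upper bound relies on a single
outside result, the polynomial time equality test for compressed strings.
The same recursion decides bisimulation equivalence.
\end{abstract}

\section{Introduction}

The classical isomorphism test for unordered trees sorts the children of every node,
from the leaves upwards, and compares the resulting \emph{canons}. An unrooted tree is
first rooted at its center~\cite{AHU74}. If the tree is given by an SLT grammar, then it
may have exponential height and exponentially many different subtrees, so neither step
can be carried out node by node. Nevertheless, Lohrey, Maneth and Peternek~\cite{LMP15}
showed that
\begin{itemize}
\item an SLT grammar for the canon can be computed in polynomial time, and
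\item isomorphism of SLT-represented unordered trees is \Ptime-complete, both in the
rooted and in the unrooted case.
\end{itemize}
The purpose of this paper is a simpler proof of these results
(Theorem~\ref{thm:canon} and Corollaries~\ref{cor:rooted} and~\ref{cor:unrooted}).

The difficulty in the rooted case is that a nonterminal with a parameter stands for a
long path with trees attached to it, its \emph{spine}, and the correct order of the
children along the spine depends on the argument. In~\cite{LMP15} the set of all trees
is divided into intervals. Binary search finds the spine positions at which the interval
changes, a grammar is extracted for each piece between two such positions, and each piece
is sorted in its own way. The closest later work is due to Gasc\'on, Lohrey, Maneth, Reh
and Sieber~\cite{GLMRS20}, who treat rooted trees in the more general setting of forest
straight-line programs. They first establish a ``strong normal form'' by computing the
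position of the lowest occurrence of every letter in a spine and extracting grammars for
the pieces in between. Their observation is that above such an occurrence the argument
is large enough to be sorted last.

We use this observation as well, but we show that the cuts need not be computed.
It suffices to expand a nonterminal whenever it is larger than its argument. Along one
spine this happens at most once per nonterminal, because afterwards the argument contains
a copy of it. Hence the intervals, the strong normal form, the spine positions and the
grammars for pieces of spines all disappear. Like both earlier proofs, ours calls a
subroutine for comparing compressed strings.

For unrooted trees, the proof in~\cite{LMP15} subdivides all edges to make the center
unique, computes heights and eccentricities, searches the derivation tree for a
compressed address of the center, and re-roots the grammar at this address. We replace
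these steps by one lemma about ordinary trees: if one repeatedly canonizes and moves the
root to the rightmost leaf, then from the first move on one alternates between two rooted
trees, and this pair does not depend on the initial root. The lemma is modelled on the
double sweep that finds a longest path in a tree~\cite{Han73,Bul02}. To move the root we
need only the reversal of products, which is one ingredient of the re-rooting
construction of~\cite{LMP15}.

The new arguments are the proofs of Theorem~\ref{thm:canon} and Lemma~\ref{lem:flip}.
Parameter reduction, the comparison of ordered trees and the lower bound are known, and
we prove them only to be self-contained. We do not discuss the results of~\cite{LMP15}
on non-linear grammars.

\section{Preliminaries}

Unless stated otherwise, trees are finite, rooted and ordered, and their nodes carry
labels from a linearly ordered alphabet $\Sigma$. A label does not have to determine the
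number of children. The size $|t|$ of a tree is its number of nodes. We write
$s\cong t$ if $s$ and $t$ are isomorphic as rooted unordered labelled trees, and $\ur(t)$
for the unrooted unordered labelled tree underlying $t$. The \emph{rightmost path} starts
at the root, always continues to the last child, and ends in the \emph{rightmost leaf}.

An \emph{SLT grammar} $G$ has exactly one production $A(y_1,\dots,y_r)\to t_A$ for each
nonterminal $A$, where $r\ge 0$ is the rank of $A$. The tree $t_A$ is built from symbols
of $\Sigma$, nonterminals (with as many children as their rank), and the parameters
$y_1,\dots,y_r$, each of which labels at most one node, a leaf. The productions are not
recursive, so the start nonterminal, which has rank $0$, derives a unique tree $\val(G)$.
Let $|G|=\sum_A|t_A|$.

A \emph{straight-line program} (SLP) is a non-recursive context-free string grammar with
one production per nonterminal. We use the following result.

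\begin{lemma}[\cite{HJM96,MSU97,Pla94}]\label{lem:slp}
There is a polynomial time algorithm that tests whether two SLPs derive the same string.
\end{lemma}
As is well known, one can then also compare the two strings lexicographically in
polynomial time. Indeed, walking down an SLP to a given position yields the letter at
this position and expresses the prefix before it as a product of polynomially many
grammar symbols. So binary search finds the first mismatch.

\medskip
\noindent
{\bf Spine Programs.}\quad
The following notation lets us treat trees and contexts alike.
A \emph{marked tree} is a tree with one marked node on its rightmost path. Its
\emph{spine} is the path from the root to the mark. There are two operations on marked
trees:
\begin{itemize}
\item $\sigma\langle t_1,\dots,t_k\rangle$, for $\sigma\in\Sigma$ and $k\ge0$, is the
tree $\sigma(t_1,\dots,t_k)$ marked at its root.
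\item $s\cdot t$ is obtained by attaching $t$ as a new last child to the marked node of
$s$. Its mark is the mark of $t$.
\end{itemize}
The product is associative. We adjoin a neutral element $\varepsilon$ of size $0$.

A \emph{spine program} is a non-recursive set of rules, one for each \emph{variable} $A$,
of the form
\[
A\to\sigma\langle A_1,\dots,A_k\rangle\quad\text{(node rule)}
\qquad\text{or}\qquad
A\to B\cdot C\quad\text{(product rule)}.
\]
An \emph{expression} $T$ is $\varepsilon$ or a term built from variables with the two
operations. We write $\val(T)$ for its value and abbreviate $|\val(T)|$ by $|T|$. This
number has polynomially many bits and is computed bottom-up by additions.
We allow compound expressions as right-hand sides, since naming their subexpressions
restores the above form at linear cost.

\begin{lemma}\label{lem:translate}
The following can be computed in polynomial time (marks are ignored):
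\begin{enumerate}
\item[(a)] from an SLT grammar $G$, a spine program with a variable $A$ such that
$\val(A)\cong\val(G)$;
\item[(b)] from a spine program with a variable $A$, an SLT grammar $G$ such that
$\val(G)=\val(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the parameter reduction of Lohrey, Maneth and
Schmidt-Schau\ss~\cite{LMS12}, and we follow their method. A \emph{skeleton} is a tree
labelled by variables, except that some leaves carry distinct parameters, in which the
label of every node with at least two children has a node rule. It denotes the unordered
tree obtained by replacing each $X$-labelled node by $\val(X)$ and attaching its children
to the mark. The following steps, with $Z$ a new variable, remove one node from a
skeleton and preserve the denoted tree.
\begin{itemize}
\item If the only child of an $X$-labelled node carries a variable $Y$ and has at most
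one child, merge the two nodes into one labelled $Z$, where $Z\to X\cdot Y$.
\item If a node with label $X\to\sigma\langle X_1,\dots,X_k\rangle$ has at least two
children, one of them a leaf carrying a variable $Y$, delete this leaf and change the
label to $Z\to\sigma\langle X_1,\dots,X_k,Y\rangle$.
\end{itemize}
If no step applies, then either the skeleton is a single node, or all its leaves are
parameters and no two unary nodes are adjacent. Such a \emph{reduced} skeleton with at
most $r$ parameters has at most $4r+1$ nodes.

We compute reduced skeletons for all nonterminals $B$ bottom-up. In $t_B$, replace each
$\sigma\in\Sigma$ by a variable with right-hand side $\sigma\langle\rangle$, and each
nonterminal by its reduced skeleton, with the arguments substituted for the parameters.
Nothing is copied, so the result is a skeleton with at most $5|t_B|$ nodes. Now reduce
it. Altogether there are at most $5|G|$ steps, and the reduced skeleton of the start
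nonterminal is a single variable.

For (b), take nonterminals $X$ of rank $0$ and $X'$ of rank $1$ for every variable $X$.
A node rule gives $X\to\sigma(X_1,\dots,X_k)$ and $X'(y)\to\sigma(X_1,\dots,X_k,y)$.
A rule $X\to Y\cdot Z$ gives $X\to Y'(Z)$ and $X'(y)\to Y'(Z'(y))$.
\qed
\end{proof}

\section{Isomorphism of Rooted SLT-Compressed Trees}

\subsection{Ordering Trees and Defining Canons}

Let $\#$ be a new letter, larger than those of $\Sigma$, and define the injective encoding
\[
\code(\sigma(t_1,\dots,t_k))=\sigma\,\code(t_1)\cdots\code(t_k)\,\# .
\]
We put $s<t$ if $|s|<|t|$, or if $|s|=|t|$ and $\code(s)$ lexicographically precedes
$\code(t)$. The \emph{canon} of $t=\sigma(t_1,\dots,t_k)$ is
$\canon(t)=\sigma(c_1,\dots,c_k)$, where $c_1\le\dots\le c_k$ is the sorted list of the
trees $\canon(t_i)$. By induction, $\canon(t)\cong t$, and $s\cong t$ holds exactly if
$\canon(s)=\canon(t)$.

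This is the canon constructed in~\cite{LMP15}.\footnote{That paper also describes the
canon as the reordering with the least preorder traversal. In general this is another
tree: for $a<b$, the tree $f(b,a(b))$ is sorted, but $f(a(b),b)$ has the smaller
traversal. The algorithm of~\cite{LMP15} produces the recursively sorted tree.}
There, labels determine the number of children and $\#$ is omitted. For such trees the
order is the same, because a common prefix of two codes determines whether $\#$ comes
next, so that the first mismatch is between two labels.

The order and the function $\canon$ ignore the marks of their arguments. We regard
$\canon(t)$ as \emph{marked at its rightmost leaf}, and set
$\canon(\varepsilon)=\varepsilon$. Ordered trees are compared through their traversal
strings, as in~\cite{BLM08,LMP15}:

\begin{lemma}\label{lem:compare}
Given a spine program and two expressions $T,T'\neq\varepsilon$, one can decide in
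polynomial time whether $\val(T)\le\val(T')$.
\end{lemma}

\begin{proof}
We may assume that $T$ and $T'$ are variables. We build an SLP in which $L_AR_A$ derives
$\code(\val(A))$, where $R_A$ derives the letters $\#$ that close the spine nodes. For a
node rule take $L_A\to\sigma L_{A_1}R_{A_1}\cdots L_{A_k}R_{A_k}$ and $R_A\to\#$. For a
product rule take $L_A\to L_BL_C$ and $R_A\to R_CR_B$. Now compare the sizes and, if they
agree, use the remark after Lemma~\ref{lem:slp}.
\qed
\end{proof}

\subsection{Computing the Canon}

\begin{theorem}\label{thm:canon}
A spine program can be extended in polynomial time so that for each of its variables $A$
there is a variable $A^*$ with $\val(A^*)=\canon(\val(A))$ as marked trees. Hence, by
Lemma~\ref{lem:translate}, every SLT grammar $G$ can be turned in polynomial time into an
SLT grammar for $\canon(\val(G))$.
\end{theorem}

\begin{proof}
For a list of expressions, $\sort$ deletes $\varepsilon$ and arranges the other entries
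by non-decreasing value, using Lemma~\ref{lem:compare}. We go through the variables $A$
bottom-up and add two variables $\hat A$ and $A^*$. The first is a copy of $A$ that is
correctly sorted for all large arguments:
\begin{align*}
\hat A&\to\sigma\langle\sort(A_1^*,\dots,A_k^*)\rangle
  &&\text{if } A\to\sigma\langle A_1,\dots,A_k\rangle,\\
\hat A&\to\hat B\cdot\hat C &&\text{if } A\to B\cdot C.
\end{align*}
The second has the rule $A^*\to\plug(A,\varepsilon)$, where the expression $\plug(A,T)$
is given by the first applicable line of
\[
\plug(A,T)=
\begin{cases}
\hat A\cdot T & \text{if } |T|\ge|A|,\\
\plug(B,\plug(C,T)) & \text{if } A\to B\cdot C,\\
\sigma\langle T_1,\dots,T_{m-1}\rangle\cdot T_m
  & \text{if } A\to\sigma\langle A_1,\dots,A_k\rangle.
\end{cases}
\]
In the third line, $(T_1,\dots,T_m)=\sort(A_1^*,\dots,A_k^*,T)$, and the result is
$\sigma\langle\rangle$ if $m=0$.

\medskip
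\noindent
\emph{Correctness.}
We show by induction on $A$ that for every marked tree $t$, and for $t=\varepsilon$,
\begin{align}
\val(\hat A)\cdot\canon(t)&=\canon(\val(A)\cdot t)
  &&\text{if } |t|\ge|A|,\label{eq:hat}\\
\val(\plug(A,T))&=\canon(\val(A)\cdot t)
  &&\text{if } \val(T)=\canon(t).\label{eq:plug}
\end{align}
For $t=\varepsilon$, equation~\eqref{eq:plug} says that $\val(A^*)=\canon(\val(A))$.
If the first line of $\plug$ applies, then \eqref{eq:plug} follows from~\eqref{eq:hat}.
So we have to check \eqref{eq:hat}, and \eqref{eq:plug} for the other two lines.

If $A\to B\cdot C$, both equations follow by applying the induction hypothesis first to
$C$ and $t$, and then to $B$ and $\val(C)\cdot t$. For~\eqref{eq:hat}, note that
$|t|\ge|A|$ implies $|t|\ge|C|$ and $|\val(C)\cdot t|\ge|B|$.

If $A\to\sigma\langle A_1,\dots,A_k\rangle$, the subtrees below the root of
$\val(A)\cdot t$ have the canons $\val(A_1^*),\dots,\val(A_k^*)$ and, unless
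$t=\varepsilon$, $\canon(t)$. The third line sorts these canons and keeps the mark of the
last one, which gives~\eqref{eq:plug}. If $|t|\ge|A|$, then $|t|>|A_i|$ for all $i$. So
$\canon(t)$ comes last, which gives~\eqref{eq:hat}.

\medskip
\noindent
\emph{Running time.}
Consider the evaluation of one right-hand side $\plug(A,\varepsilon)$. A single
expression is handed from call to call, and by~\eqref{eq:plug} the value returned by
$\plug(B,T)$ has size at least $\max\{|B|,|T|\}$. Thus, once a call for $B$ has returned,
every later call has an argument $T$ with $|T|\ge|B|$. Two calls for $B$ are never
nested, as the program is not recursive. Therefore \emph{only the first call for each
variable can get past the first line}.

If the given rules have total length $n$, it follows that there are $O(n)$ calls and that
the resulting expression has $O(n)$ symbols. So the extended program has length $O(n^2)$,
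and it is built with polynomially many comparisons of expressions over it.
\qed
\end{proof}
For example, let $B_0\to f\langle D\rangle$ and $B_{i+1}\to B_i\cdot B_i$. The spine of
$\val(B_n)$ has $2^n$ nodes, and the algorithm yields
$B_n^*\to\hat B_{n-1}\cdots\hat B_1\cdot\hat B_0\cdot f\langle\rangle\cdot D^*$.

\begin{corollary}\label{cor:rooted}
Testing $\val(G_1)\cong\val(G_2)$ for SLT grammars $G_1,G_2$ is \Ptime-complete.
\end{corollary}

\begin{proof}
For the upper bound, compute both canons by Lemma~\ref{lem:translate}(a) and
Theorem~\ref{thm:canon}, and compare them by Lemma~\ref{lem:compare}.

The lower bound is due to Lohrey and Mathissen~\cite{LM13}. We recall how it follows with
the gadgets of~\cite{JKMT03}. Evaluating a monotone Boolean circuit of fan-in two is
\Ptime-complete under logspace reductions~\cite{Gol77}. For each gate $g$ we define
nonterminals $A_g,B_g$ of rank $0$ that derive isomorphic trees exactly if $g$ is true.
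An input gate with value $x\in\{0,1\}$ gets $A_g\to x$ and $B_g\to 1$. Writing $[s,t]$
for $f(a(s),b(t))$, we take
\begin{align*}
A_g&\to[A_p,A_q], & B_g&\to[B_p,B_q] &&\text{if } g=p\wedge q,\\
A_g&\to f([A_p,B_q],[B_p,A_q]), & B_g&\to f([A_p,A_q],[B_p,B_q]) &&\text{if } g=p\vee q.
\end{align*}
In the second line there are two ways to match the children of the roots. One succeeds
exactly if $q$ is true, and the other exactly if $p$ is true.
\qed
\end{proof}

\section{Isomorphism of Unrooted SLT-Compressed Trees}

\subsection{Moving the Root to the Rightmost Leaf}

A marked tree $t$ is uniquely a product $a_1\cdots a_m$ of trees marked at their roots,
one for each spine node. Let $\rev(t)=a_m\cdots a_1$. This is the same unrooted tree,
now rooted at the former mark. For a canon $t$, whose mark is its rightmost leaf, define
\[
\flip(t)=\canon(\rev(t)).
\]

\begin{lemma}\label{lem:rev}
From a spine program for a canon $t$ one can compute in polynomial time a spine program
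for $\flip(t)$.
\end{lemma}

\begin{proof}
Add a variable $A'$ for each variable $A$. If $A$ has a node rule, give $A'$ the same
right-hand side. If $A\to B\cdot C$, let $A'\to C'\cdot B'$. By induction,
$\val(A')=\rev(\val(A))$. Now apply Theorem~\ref{thm:canon}.
\qed
\end{proof}

\subsection{Forgetting the Root in Two Flips}

\begin{lemma}\label{lem:flip}
Let $s$ and $t$ be canons. Then $\ur(s)$ and $\ur(t)$ are isomorphic if and only if
$\{\flip(s),\flip^2(s)\}=\{\flip(t),\flip^2(t)\}$.
\end{lemma}

\begin{proof}
The condition is sufficient because $\flip$ preserves the unrooted tree. For the
converse, let $U$ be an unrooted tree with $n$ nodes, and let $U_v$ be the canon of $U$
rooted at $v$. We show that $\{\flip(U_v),\flip^2(U_v)\}$ does not depend on $v$. For
$n\le2$ this set consists of all trees $U_w$, so let $n\ge3$.

Fix a centroid~\cite{Jor69}, that is, a node $c$ such that each component of $U-c$ has at
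most $n/2$ nodes. (Root $U$ anywhere and take a lowest node whose subtree has more than
$n/2$ nodes.) Identify $U$ with $U_c=\sigma(b_1,\dots,b_d)$, so that the components are
$b_1\le\dots\le b_d$. Since $n-1>n/2$, we have $d\ge2$. Let $p$ be the rightmost leaf of
$b_d$ and $q$ that of $b_{d-1}$. We claim that
\begin{equation}\label{eq:flip}
\flip(U_v)=
\begin{cases}
U_p&\text{if $v$ is not in $b_d$,}\\
U_q&\text{if $v$ is in $b_d$.}
\end{cases}
\end{equation}

Root $U$ at $v$ and sort it. Let $w$ be a proper ancestor of $c$. Among the subtrees at
the children of $w$, the one containing $c$ includes all nodes outside the component of
$v$, and so has at least $n/2$ nodes. The others avoid this subtree and $w$, so they have
fewer than $n/2$ nodes and are sorted before it. Hence the rightmost path passes through
$c$, as it trivially does if $v=c$. The subtrees at the children of $c$ are those $b_i$
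that do not contain $v$. They are canons and already in order, so sorting may leave them
as they are. The rightmost leaf is then $q$ if $v$ is in $b_d$, and $p$ otherwise. This
proves~\eqref{eq:flip}.

As $p$ is in $b_d$ and $q$ is not, \eqref{eq:flip} gives $\flip(U_p)=U_q$ and
$\flip(U_q)=U_p$. Thus $\{\flip(U_v),\flip^2(U_v)\}=\{U_p,U_q\}$ for every $v$.
\qed
\end{proof}
The centroid occurs only in this proof. The algorithm never looks for it, and it need not
be unique.

\begin{corollary}\label{cor:unrooted}
Testing isomorphism of $\ur(\val(G_1))$ and $\ur(\val(G_2))$ for SLT grammars $G_1,G_2$
is \Ptime-complete.
\end{corollary}

\begin{proof}
Compute spine programs for the two canons, apply Lemma~\ref{lem:rev} twice to each, and
check the condition of Lemma~\ref{lem:flip} with Lemma~\ref{lem:compare}. This is a
constant number of polynomial time steps. The rooted problem reduces to the unrooted one
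by placing a new root with an unused label above both trees, so hardness follows from
Corollary~\ref{cor:rooted}.
\qed
\end{proof}

\section{Bisimulation of SLT-Compressed Trees}

Two trees $\sigma(s_1,\dots,s_k)$ and $\tau(t_1,\dots,t_l)$ are \emph{bisimilar} if
$\sigma=\tau$, every $s_i$ is bisimilar to some $t_j$, and every $t_j$ is bisimilar to
some $s_i$. The next result of~\cite{LMP15} needs no separate construction.

\begin{theorem}
Bisimilarity of the trees derived by two SLT grammars can be tested in polynomial time.
\end{theorem}

\begin{proof}
Let $h(t)$ be the number of nodes on a longest path from the root, with
$h(\varepsilon)=0$. On a spine program, $h$ is computed bottom-up together with the
number $d$ of spine nodes, using $d(s\cdot t)=d(s)+d(t)$ and
$h(s\cdot t)=\max\{h(s),d(s)+h(t)\}$. Order trees first by $h$ and then by $<$. Define
$\bcanon$ like $\canon$, but use this order and delete repetitions from each sorted list.
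By induction, $s$ and $t$ are bisimilar exactly if $\bcanon(s)=\bcanon(t)$.

In the proof of Theorem~\ref{thm:canon}, change $\sort$ in the same way, and replace
$\canon$ by $\bcanon$ and the size of trees by $h$. That proof used four facts about
size: canonization preserves it, a tree of smaller size is sorted earlier, proper
subtrees have smaller size, and a product is at least as large as its factors. All four
hold for $h$. So we obtain spine programs for both trees $\bcanon(\val(G_i))$, and
Lemma~\ref{lem:compare} tests them for equality.
\qed
\end{proof}

\section{Open Problems}

Our construction may square the length of a spine program, and we do not know whether a
linear bound is possible. We also do not know whether the reordering with the
lexicographically least preorder traversal can be computed in polynomial time. For that
order a large argument need not come last, so the first line of $\plug$ is no longer
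correct.

\end{document}
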